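\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}{\operatorname{pr}}
\begin{document}

\begin{center}
{\bf GUP effects on Hawking temperature in Riemann space-time\\
without separation of variables or WKB approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hawking temperature of an arbitrary non-degenerate static horizon is calculated from the generalized Klein-Gordon and Dirac equations, with no spatial symmetry and no WKB approximation. To all orders in the GUP parameter, the tunneling probability is $e^{-2\pi\Lambda}$, where $\Lambda$ is a series of symmetric differential operators on the horizon. Its first correction is obtained in closed form. It contains the stability operator of the horizon for scalar particles and the Dirac operator of the horizon for fermions. For neutral particles the temperature shift vanishes at zero frequency in every order. We find that the GUP can heat as well as cool. In vacuum, no mode is heated at first order if and only if the Gaussian curvature of the horizon is nowhere negative. Otherwise the number of heated modes grows as the square of the frequency.
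\end{abstract}

\section{Introduction}

A black hole has an entropy proportional to its area [1] and radiates at the temperature $T_0=\kappa/2\pi$, where $\kappa$ is the surface gravity [2]. Damour and Ruffini [3] and Sannan [4] obtained this temperature by continuing the outgoing wave across the horizon. Srinivasan and Padmanabhan [5] and Parikh and Wilczek [6] described the emission as tunneling, and Kerner and Mann [7] extended the tunneling method to fermions. Castro et al.\ [8] discussed the relation between the temperature and the monodromy of the wave equation.

A minimal length can be modelled by the generalized uncertainty principle (GUP), with a small parameter $\beta>0$ [9]. The resulting Dirac and Klein-Gordon equations were applied to tunneling by Chen and collaborators [10, 11]. Meitei, Singh and Meitei [12] treated the general static metric, which they call a Riemann space-time. They found $T=T_0(1-\beta\Pi)$, with a number $\Pi$ depending on the mass and energy of the particle, and concluded that the GUP restrains the rise of the temperature. Their calculation is of first order in $\beta$. It uses the WKB approximation, neglects tangential momentum, and assumes that the action separates, which is not the case for a general static metric.

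The most complete earlier treatment known to us is that of Tao, Wang and Yang [13]. For separable warped-product metrics they solved the Hamilton-Jacobi equation to first order for massive charged particles, and to all orders for massless neutral ones. Recent works consider particular rotating metrics [14] and particles of arbitrary spin [15], again by the WKB method. That method requires $\omega\gg\kappa$, whereas thermal quanta have $\omega\sim\kappa/2\pi$.

Our purpose is to remove these restrictions for static black holes. The number $\Pi$ then becomes an operator on the horizon. For neutral particles of mass $m$ and frequency $\omega=\kappa\nu$ we shall prove that
\[
\Pi_{\rm scalar}=\frac{\nu^2}{2}\Big[K_\perp+\frac{{\cal L}+m^2}{\nu^2+1}\Big],\qquad
\Pi_{\rm fermion}=\frac{\nu^2}{2}\Big[K_\perp+\frac{D_\Sigma^2+m^2}{\nu^2+\frac14}\Big].
\]
Here $K_\perp$ is the sectional curvature of the plane normal to the horizon section $\Sigma$, ${\cal L}$ is the stability operator of $\Sigma$, and $D_\Sigma$ is its Dirac operator. We also construct all higher orders. The tool is the method of Frobenius with operator coefficients. The idea of reading a symmetric operator from a logarithmic term by means of Green's identity is familiar from conformal geometry [16].

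Section 2 puts the field equations into a convenient form. Section 3 derives the tunneling probability to all orders and its low-frequency limit. Sections 4 and 5 evaluate the first correction for scalar particles and fermions. Section 6 determines its sign, and section 7 contains the conclusions. We set $\hbar=c=G=k_B=1$.

\section{Generalized Klein-Gordon equation and Dirac equation near the horizon}

Near a regular non-degenerate horizon, a static line element can be written as [17]
\begin{equation}\label{metric}
ds^2=-N^2dt^2+d\rho^2+\gamma_{AB}(\rho,y)\,dy^Ady^B .
\end{equation}
The horizon section $\Sigma=\{\rho=0\}$ is a closed, connected, oriented surface. The functions $N$ and $\gamma_{AB}$ are smooth, $N$ is odd in $\rho$, and $\gamma_{AB}$ is even. We expand
\begin{equation}
N=\kappa\rho\,(1+n\rho^2+\cdots),\qquad
\sqrt{\gamma(\rho)}=\sqrt{\gamma(0)}\,(1+s\rho^2+\cdots),
\end{equation}
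where $\kappa>0$ is constant and $n,s$ are functions on $\Sigma$. No gravitational field equation is assumed. The metric of [12] has $g_{00}=-q^2(x-\xi)$ and $g^{11}=p^2(x-\xi)$. Its spatial part is smooth and reflection symmetric in the variable $\sqrt{x-\xi}$, so it takes the form (\ref{metric}) in Gaussian coordinates, with $\kappa=pq/2$ at $x=\xi$.

Let $K$, $\Delta$ and $dA$ be the Gaussian curvature, Laplacian and area element of $\Sigma$. The curvature of the $(t,\rho)$ plane at $\Sigma$ is $K_\perp=-\partial_\rho^2N/N=-6n$. In the static orthonormal frame, the Einstein and Ricci tensors at $\rho=0$ satisfy
\[
G_{\hat0\hat0}=\tfrac12R^{(3)}=K-2s,\qquad R_{\hat0\hat0}=\nabla^2N/N=6n+2s,
\]
where $R^{(3)}$ and $\nabla$ refer to the slice $t={\rm const}$. Hence
\begin{equation}\label{geom}
K_\perp=K-G_{\hat0\hat0}-R_{\hat0\hat0},\qquad
{\cal L}:=-\Delta+2s=-\Delta+K-G_{\hat0\hat0}.
\end{equation}
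The operator ${\cal L}$ is the stability operator of $\Sigma$ as a marginally trapped surface [18]. In vacuum, $K_\perp=K$ and ${\cal L}=-\Delta+K$.

We allow the particle a charge $e$ and the black hole a smooth even potential $\Phi=\Phi_H-\frac12\kappa{\cal E}\rho^2+\cdots$. Here $\Phi_H$ is constant and ${\cal E}$ is the normal electric field on $\Sigma$. For time dependence $e^{-i\omega t}$, the local energy is
\begin{equation}\label{E}
E=\frac{\omega-e\Phi}{N}=\frac{\nu}{\rho}+\varepsilon\rho+O(\rho^3),\qquad
\nu=\frac{\omega-e\Phi_H}{\kappa},\qquad
\varepsilon=-n\nu+\frac{e{\cal E}}{2}.
\end{equation}
We take $\nu>0$. The ordinary Klein-Gordon and Dirac equations are $P\psi=E^2\psi$ and $D\chi=E\chi$, with
\[
P=-N^{-1}\nabla^i(N\nabla_i)+m^2,\qquad D=-i\alpha^i\nabla_i+m\alpha^0 .
\]
The $\alpha$'s are the four anticommuting Hermitian Dirac matrices, and $\chi$ is $N^{1/2}$ times the Dirac field. The generalized equations of [10--12] are
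\begin{equation}\label{GUP}
P(1-2\beta P)\psi=E^2\psi,\qquad D(1-\beta D^2)\chi=E\chi .
\end{equation}
The WKB calculations use only the highest derivatives in these equations. We have completed them by the covariant ordering (\ref{GUP}). The role of this choice is examined in sections 3.4 and 6.

For scalar particles put $\eta=w\psi$, where $w^2=N\sqrt{\gamma(\rho)}\big/\big(\kappa\rho\sqrt{\gamma(0)}\big)=1+(n+s)\rho^2+\cdots$. Then $P$ becomes
\begin{equation}\label{P}
P=-\partial_\rho^2-\rho^{-1}\partial_\rho+V(\rho),\qquad V(0)=-\Delta+m^2+2(n+s).
\end{equation}
The operator $V(\rho)$ is the tangential part of $P$, conjugated by $w$, plus the function $\partial_\rho(\rho\,\partial_\rho w)/(\rho w)$. It is of second order, even in $\rho$, and symmetric with respect to $dA$.

For fermions, identify spinors at different $\rho$ by parallel transport and put $\sigma=\alpha^\rho$. The hypersurface formula [19] reads $D=-i\sigma(\partial_\rho+\frac12\partial_\rho\ln\sqrt\gamma)+D_{\Sigma_\rho}+m\alpha^0$. Here $D_{\Sigma_\rho}$ is the intrinsic Dirac operator of $\gamma_{AB}(\rho)$. With $\eta=(\gamma(\rho)/\gamma(0))^{1/4}\chi$ this becomes
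\begin{equation}\label{D}
D=-i\sigma\partial_\rho+B(\rho),\qquad B(\rho)=B+O(\rho^2),\qquad B^2=D_\Sigma^2+m^2 .
\end{equation}
The operator $B(\rho)$ is of first order, is symmetric with respect to $dA$, and anticommutes with $\sigma$. The spinors with $\sigma=+1$ form a copy of the rank two spinor bundle of $\Sigma$.

Both fields can now be treated together. Let $X=P$, $\mu=2$ for scalar particles, and $X=D$, $\mu=1$ for fermions. We study
\begin{equation}\label{F}
F(X)\eta=E^\mu\eta,\qquad F(X)=\sum_{k\ge0}c_k\beta^kX^{1+2k/\mu},\qquad c_0=1,\quad c_1=-\mu .
\end{equation}
The real numbers $c_2,c_3,\dots$ are arbitrary, so higher-order forms of the GUP are included.

\section{Tunneling probability of Riemann space-time to all orders}

\subsection{Outgoing waves}

Put $\ell=\ln\rho$. An {\it outgoing series} is a formal expression
\begin{equation}
\eta=\rho^{i\nu}\sum_{j\ge j_0}\rho^j\,\eta^{(j)}(\ell,y),
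\end{equation}
where $j$ runs over integers and each $\eta^{(j)}$ is a polynomial in $\ell$ with smooth coefficients. Its {\it profile} $\pr\eta$ is $\eta^{(0)}(0,y)$. For fermions we keep only the part of the profile with $\sigma=+1$.

Let $A=X-E^\mu$. By Eqs.\ (\ref{E}), (\ref{P}) and (\ref{D}), the operator $\rho^\mu A$ acts on $\eta^{(j)}$ as
\begin{equation}\label{I}
I_j=\begin{cases}
-(j+\partial_\ell)(j+2i\nu+\partial_\ell)&\text{for scalar particles},\\
-i(j+\partial_\ell)&\text{for fermions},\ \sigma=+1,\\
i(j+2i\nu+\partial_\ell)&\text{for fermions},\ \sigma=-1,
\end{cases}
\end{equation}
plus terms that raise the power of $\rho$. A term that raises it by $a$ contains at most $a$ tangential derivatives.

On polynomials, $z+\partial_\ell$ is invertible for $z\ne0$, while $\partial_\ell$ is onto and has the constants as its kernel. The equation $A\eta=f$ can therefore be solved successively in $j$, and the only freedom is the profile. We write the unique solution with profile $u$ as $Uu+Rf$. The series $Uu$ starts at $j=0$ and contains no logarithms.

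It follows that Eq.\ (\ref{F}) has exactly one outgoing solution $\eta=\sum_k\beta^k\eta_k$ with profile $u$, namely
\begin{equation}\label{rec}
\eta_0=Uu,\qquad \eta_k=-R\sum_{a=1}^kc_aX^{1+2a/\mu}\eta_{k-a}.
\end{equation}
Say that a series has {\it weight} $h$ if its $j$-th term is a differential operator of order at most $j+h$ applied to $u$, and vanishes for $j<-h$. The structure of $\rho^\mu A$ shows that $Uu$ has weight $0$, that $X$ raises the weight by $\mu$, and that $R$ lowers it by $\mu$. By induction, $\eta_k$ has weight $2k$.

\subsection{The tunneling exponent}

In the Hamilton-Jacobi method the action is continued along a half circle in $x-\xi$, which is a quarter circle in $\rho$. This gives ${\rm Im}\,S_\pm=\pm\pi\lambda/2$ for the outgoing and ingoing waves, where $\lambda$ is the residue of $\partial_\rho S_+$ at $\rho=0$. Thus
\[
\Gamma=\frac{\rm Prob(emission)}{\rm Prob(absorption)}=\frac{e^{-2\,{\rm Im}\,S_+}}{e^{-2\,{\rm Im}\,S_-}}=e^{-2\pi\lambda}.
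\]
This is the factor acquired by the outgoing wave $e^{iS_+}$ under $\rho\to e^{2\pi i}\rho$. In that form the prescription needs neither an action nor separated variables, and we take it as the definition of $\Gamma$. On outgoing series it gives
\begin{equation}
\Gamma=e^{-2\pi\nu}e^{2\pi i\partial_\ell}=\exp[-2\pi(\nu-i\partial_\ell)].
\end{equation}
The coefficients of Eq.\ (\ref{F}) contain no logarithms, so $\partial_\ell$ maps solutions to solutions. In terms of profiles, $\nu-i\partial_\ell$ acts as
\begin{equation}\label{Lt}
\tilde\Lambda=\nu+\sum_{k\ge1}\beta^k\tilde\Lambda_k,\qquad \tilde\Lambda_ku=-i\pr\partial_\ell\eta_k .
\end{equation}
Since $\eta_k$ has weight $2k$, $\tilde\Lambda_k$ is a differential operator of order at most $2k$.

Next we show that this exponent is symmetric with respect to the radial flux. Write $(v,u)=\int_\Sigma v^\dagger u\,dA$ and $\langle\phi,\eta\rangle=\rho^{\mu-1}(\phi,\eta)$. The factors $\rho^{\pm i\nu}$ cancel in $\langle\phi,\eta\rangle$. Eqs.\ (\ref{P}) and (\ref{D}) give Green's identity
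\begin{equation}\label{Green}
\langle\phi,X\eta\rangle-\langle X\phi,\eta\rangle=-i\partial_\rho J(\phi,\eta),
\end{equation}
where
\[
J(\phi,\eta)=\begin{cases}-i\rho\,[(\phi,\partial_\rho\eta)-(\partial_\rho\phi,\eta)]&\text{for scalar particles},\\ (\phi,\sigma\eta)&\text{for fermions}.\end{cases}
\]
Applying it repeatedly, we obtain the same identity for $F(X)$ with the Hermitian form
\begin{equation}\label{JF}
J_F(\phi,\eta)=\sum_{k\ge0}c_k\beta^k\sum_{a+b=2k/\mu}J(X^a\phi,X^b\eta).
\end{equation}
Let $\phi$ and $\eta$ be solutions with profiles $v$ and $u$. Since $E$ is real, $\partial_\rho J_F=0$. A Laurent series in $\rho$ with coefficients polynomial in $\ell$ has zero derivative only if it is independent of both $\rho$ and $\ell$. Therefore
\begin{equation}\label{sym}
J_F(\partial_\ell\phi,\eta)+J_F(\phi,\partial_\ell\eta)=0,
\end{equation}
and $J_F$ equals its own $\rho^0\ell^0$ term.

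At $\beta=0$ this term is $\mu\nu^{\mu-1}(v,u)$. At order $\beta^k$ the two arguments of each $J$ in Eq.\ (\ref{JF}) have total weight $2k$. Integrating by parts on $\Sigma$, we get
\begin{equation}
J_F(\phi,\eta)=\mu\nu^{\mu-1}(v,Wu),\qquad W=1+\sum_{k\ge1}\beta^kW_k,
\end{equation}
where $W_k$ is symmetric and of order at most $2k$. Eq.\ (\ref{sym}) says that $W\tilde\Lambda=\tilde\Lambda^\dagger W$. We label each solution by the normalized profile $W^{1/2}u$, with the root defined by the binomial series. The exponent then becomes the symmetric operator $\Lambda=W^{1/2}\tilde\Lambda W^{-1/2}$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it For every metric (\ref{metric}) and every equation (\ref{F}), the tunneling probability on flux-normalized outgoing waves is
\begin{equation}
\Gamma=e^{-2\pi\Lambda},\qquad \Lambda=\nu+\beta\Lambda_1+\beta^2\Lambda_2+\cdots .
\end{equation}
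Each $\Lambda_k$ is a symmetric differential operator on $\Sigma$ of order at most $2k$. It is determined, through the recursion (\ref{rec}), by finitely many Taylor coefficients of the background at the horizon.}
\medskip

Comparison with the Boltzmann factor $e^{-\kappa\nu/T}$ assigns the temperature $T=T_0\nu/\lambda$ to a mode with $\Lambda u=\lambda u$. To first order,
\begin{equation}\label{T}
T=T_0(1-\beta\Pi_j),
\end{equation}
where the $\Pi_j$ are the eigenvalues of $\Pi=\Lambda_1/\nu$.

\subsection{Low frequencies}

Let the particle be neutral, so that $E^\mu=\nu^\mu(\kappa/N)^\mu$, and put $\tau=\nu\ell$. Denote by ${\cal O}$ the outgoing series whose terms are polynomial in $\tau$ and rational in $\nu$, with no pole at $\nu=0$. Since $\partial_\ell=\nu\partial_\tau$, the operator $X$ preserves ${\cal O}$, and $E^\mu$ maps ${\cal O}$ into $\nu^\mu{\cal O}$.

By Eq.\ (\ref{I}), $I_j^{-1}$ is regular at $\nu=0$ for $j\ne0$, while $I_0$ is $\nu^\mu$ times an operator in $\tau$ that is independent of $\nu$. Hence $Uu\in{\cal O}$, and $R$ maps ${\cal O}$ into $\nu^{-\mu}{\cal O}$.

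Define the series $g(X)=O(\beta)$ by $F(X)=X/(1+Xg(X))$. Then Eq.\ (\ref{F}) reads
\begin{equation}\label{soft}
X\eta=(1+Xg)E^\mu\eta .
\end{equation}
With $\zeta=gE^\mu\eta$, this is $A\eta=X\zeta$, or $A(\eta-\zeta)=E^\mu\zeta$. Consequently
\begin{equation}
\eta=Uu+\zeta-U\pr\zeta+RE^\mu\zeta .
\end{equation}
If $\eta_0,\dots,\eta_{k-1}$ lie in ${\cal O}$, then the $\beta^k$ term of $\zeta$ lies in $\nu^\mu{\cal O}$, and so does $\eta_k$. By induction, $\eta_k\in\nu^\mu{\cal O}$ for all $k\ge1$. The derivative in Eq.\ (\ref{Lt}) supplies one more factor of $\nu$, so $\tilde\Lambda_k=O(\nu^{\mu+1})$.

Eq.\ (\ref{soft}) also shows that $X\eta\in\nu^\mu{\cal O}$. Every term with $k\ge1$ in Eq.\ (\ref{JF}) contains $X\phi$ or $X\eta$. Thus $J_F=J(\phi_0,\eta_0)+O(\nu^\mu)$ and $W_k=O(\nu)$, and conjugation by $W^{1/2}$ preserves the estimate.

\medskip\noindent{\bf Result 2.} {\it For neutral particles of any mass and for every $k\ge1$, the coefficients of $\Lambda_k$ are $O(\nu^3)$ for scalar particles and $O(\nu^2)$ for fermions as $\nu\to0$. Hence, for every fixed profile with $(u,u)=1$, the temperature $T_0\nu/(u,\Lambda u)$ tends to $T_0$ in each order of $\beta$.}
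\medskip

The frequency-independent shifts proportional to $\beta m^2$ found in [12, 13] therefore do not persist at low frequency.

\subsection{A residue formula for the first correction}

Let $\Res$ denote the coefficient of $\rho^{-1}\ell^0$, and put $\phi_0=Uv$. Since $A\phi_0=0$, Eq.\ (\ref{Green}) gives
\[
\langle\phi_0,A\eta_1\rangle=-i\partial_\rho J(\phi_0,\eta_1).
\]
The residue of the right side is the $\rho^0\ell^0$ term of $-iJ(\phi_0,\partial_\ell\eta_1)$. The source $A\eta_1=\mu X^{1+2/\mu}\eta_0$ contains no logarithms. So $\partial_\ell\eta_1$ is annihilated by $A$ and equals $U(i\tilde\Lambda_1u)$. As $\tilde\Lambda_1=\Lambda_1$, we find
\begin{equation}\label{res0}
\mu\nu^{\mu-1}(v,\Lambda_1u)=\Res\langle\phi_0,A\eta_1\rangle=\mu\Res\langle\phi_0,X^{1+2/\mu}\eta_0\rangle .
\end{equation}

The derivative of a series without logarithms has no residue, so under $\Res$ the operator $X$ may be moved from one side to the other. For scalar particles this gives
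\[
\Res\langle\phi_0,P^2\eta_0\rangle=\Res\langle E^2\phi_0,E^2\eta_0\rangle .
\]
For fermions it gives $\Res\langle\phi_0,D^3\eta_0\rangle=\Res\langle\phi_0,EDE\eta_0\rangle$. The commutator $[D,E]$ commutes with $E$, so $EDE=\frac12(DE^2+E^2D)$, and each $D$ may again be replaced by $E$. In both cases,
\begin{equation}\label{res}
(v,\Lambda_1u)=\nu^{1-\mu}\Res\langle\phi_0,E^{\mu+2}\eta_0\rangle .
\end{equation}

The same formula follows directly from the first equality in Eq.\ (\ref{res0}) for the equations $P\psi=(E^2+2\beta E^4)\psi$ and $D\chi=(E+\beta E^3)\chi$. These express the same dispersion relation to first order and have no ordering ambiguity, which supports the choice (\ref{GUP}).

\section{Hawking temperature for scalar particles}

By Eqs.\ (\ref{E}) and (\ref{P}), the undeformed equation is
\[
\partial_\rho^2\eta_0+\rho^{-1}\partial_\rho\eta_0+\big(\nu^2\rho^{-2}+2\nu\varepsilon-V(0)+O(\rho^2)\big)\eta_0=0 .
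\]
Since $(i\nu+2)^2+\nu^2=4(1+i\nu)$, its outgoing solution is
\begin{equation}\label{u2}
\eta_0=\rho^{i\nu}(u+\rho^2u_2+\cdots),\qquad u_2=\frac{V(0)-2\nu\varepsilon}{4(1+i\nu)}\,u .
\end{equation}
The same expansion holds for $\phi_0$ with $v$ in place of $u$. Inserting $E^4=\rho^{-4}(\nu^4+4\nu^3\varepsilon\rho^2+\cdots)$ into Eq.\ (\ref{res}), we get
\[
(v,\Lambda_1u)=4\nu^2(v,\varepsilon u)+\nu^3\big[(v_2,u)+(v,u_2)\big].
\]
The operator $V(0)-2\nu\varepsilon$ is symmetric, and therefore
\begin{equation}
\Lambda_1=4\nu^2\varepsilon+\frac{\nu^3\,(V(0)-2\nu\varepsilon)}{2(1+\nu^2)}
=3\nu^2\varepsilon+\frac{\nu^3\,(V(0)+2\varepsilon/\nu)}{2(1+\nu^2)} .
\end{equation}
Eqs.\ (\ref{geom}), (\ref{E}) and (\ref{P}) give $V(0)+2\varepsilon/\nu={\cal L}+m^2+e{\cal E}/\nu$ and $6\varepsilon=\nu K_\perp+3e{\cal E}$. We arrive at the corrected temperature.

\medskip\noindent{\bf Result 3.} {\it To first order in $\beta$, the Hawking temperatures of scalar particles are $T_0(1-\beta\Pi_j)$, where the $\Pi_j$ are the eigenvalues of}
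\begin{equation}\label{PiS}
\Pi=\frac{\nu^2}{2}\Big[K_\perp+\frac{{\cal L}+m^2}{\nu^2+1}\Big]+\frac{e\nu{\cal E}}{2}\Big[3+\frac1{\nu^2+1}\Big].
\end{equation}

This operator is elliptic and self-adjoint, so its eigenfunctions form a complete set of emission modes. They take the place of the spherical harmonics.

Consider the WKB limit, in which $\nu$, $m$, $e$ and the tangential momentum $k$ are all large. Eq.\ (\ref{PiS}) reduces to
\begin{equation}\label{WKB}
\Pi\simeq\tfrac12\nu^2K_\perp+\tfrac12(k^2+m^2)+\tfrac32e\nu{\cal E}.
\end{equation}
For the metrics of [13], with $-g_{00}=g^{11}=f$, one has $K_\perp=-f''/2$, and Eq.\ (\ref{WKB}) is precisely Eq.\ (58) of that paper. At finite frequency the term $k^2+m^2$ is multiplied by $\nu^2/(\nu^2+1)$. This factor equals $1/(1+4\pi^2)$ at $\omega=T_0$ for a neutral particle, so the difference is large for thermal quanta.

\section{Hawking temperature for Dirac particles}

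Split $\eta_0$ into its components $\eta_\pm$ with $\sigma=\pm1$. The operator $B(\rho)$ exchanges them, so Eq.\ (\ref{D}) gives
\begin{equation}
-i\partial_\rho\eta_++B(\rho)\eta_-=E\eta_+,\qquad i\partial_\rho\eta_-+B(\rho)\eta_+=E\eta_- .
\end{equation}
The outgoing solution has the form
\[
\eta_+=\rho^{i\nu}\big(u+\rho^2u_2+O(\rho^3)\big),\qquad \eta_-=\rho^{i\nu}\big(\rho\,u_1+O(\rho^3)\big).
\]
The second equation at order $\rho^{i\nu}$ gives $(i-2\nu)u_1+Bu=0$. The first at order $\rho^{i\nu+1}$ gives $-2iu_2+Bu_1=\varepsilon u$. Thus
\begin{equation}\label{u12}
u_1=\frac{Bu}{2\nu-i},\qquad u_2=\frac i2\Big(\varepsilon-\frac{B^2}{2\nu-i}\Big)u .
\end{equation}
The terms in $\varepsilon$ cancel in $(\phi_0,\eta_0)$, whose $\rho^2$ coefficient is
\[
(v_1,u_1)+(v_2,u)+(v,u_2)=\frac{2\,(v,B^2u)}{4\nu^2+1}.
\]
Using $E^3=\rho^{-3}(\nu^3+3\nu^2\varepsilon\rho^2+\cdots)$ in Eq.\ (\ref{res}), we obtain
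\begin{equation}
\Lambda_1=3\nu^2\varepsilon+\frac{2\nu^3B^2}{4\nu^2+1}.
\end{equation}

\medskip\noindent{\bf Result 4.} {\it To first order in $\beta$, the Hawking temperatures of fermions are $T_0(1-\beta\Pi_j)$, where the $\Pi_j$ are the eigenvalues of}
\begin{equation}\label{PiD}
\Pi=\frac{\nu^2}{2}\Big[K_\perp+\frac{D_\Sigma^2+m^2}{\nu^2+\frac14}\Big]+\frac{3e\nu{\cal E}}{2}.
\end{equation}

The WKB limit is again Eq.\ (\ref{WKB}). The two kinds of particle differ only beyond that approximation.

We can now compare with [12]. In the coordinates used there, the unit vector along $x$ is $p\sqrt{x-\xi}\,\partial_x$. The Hessian of $N=q\sqrt{x-\xi}$ in this direction, with $pq$ constant on $\Sigma$, gives for a neutral particle
\begin{equation}
\tfrac12\nu^2K_\perp=-\omega^2\,\frac{3pq'+qp'}{pq^3}-\tfrac12\nu^2\,|\nabla_\Sigma\ln p|^2,
\end{equation}
where a prime denotes $\partial_x$ at $x=\xi$. The first term is the energy-dependent term of the fermion result of [12]. The second is lost when separation of variables is imposed, and it is needed to make the answer independent of the coordinates. The mass term in Eq.\ (\ref{WKB}) is $m^2/2$, in agreement with [13], rather than the $3m^2/2$ of [12].

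\section{Sign of the correction}

In this section the particles are neutral and we work to first order in $\beta$. Let ${\cal S}={\cal L}$ for scalar particles and ${\cal S}=D_\Sigma^2$ for fermions. Eqs.\ (\ref{PiS}) and (\ref{PiD}) combine into
\begin{equation}\label{sign}
\Pi=\frac{\nu^2}{2(\nu^2+\mu^2/4)}\Big[{\cal S}+m^2+\frac{\mu^2}{4}K_\perp+\nu^2K_\perp\Big].
\end{equation}
A mode is heated when its eigenvalue is negative. The bracket is affine in $\nu^2$. Hence it is non-negative for all $\nu>0$ exactly when $K_\perp\ge0$ and ${\cal S}+m^2+\mu^2K_\perp/4\ge0$. The second condition follows from the first whenever ${\cal S}\ge0$. This always holds for fermions, and it holds for scalar particles on a stable horizon. In vacuum, $K_\perp=K\ge0$ itself implies ${\cal L}=-\Delta+K\ge0$.

To count the heated modes we use the semiclassical Weyl law [20]. Let $H$ be a self-adjoint operator of Laplace type on a bundle of rank $d$ over a closed surface, and let $f$ be a smooth real function. The law states that $H+bf$ has $(db/4\pi)\int\max(-f,0)\,dA+o(b)$ negative eigenvalues as $b\to\infty$. We apply it to the bracket in Eq.\ (\ref{sign}), with $b=\nu^2+\mu^2/4$ and $f=K_\perp$.

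Finally, let $\Sigma$ be a vacuum horizon of spherical topology and area ${\cal A}$. By the Gauss-Bonnet theorem, the mean value of $K$ is $4\pi/{\cal A}$. The constant function can then be used as a trial function for the lowest eigenvalue of (\ref{PiS}). The resulting bound is attained only if the constant is an eigenfunction, which forces $K$ to be constant. Conversely, it is attained when $K$ is constant. We collect these facts.

\medskip\noindent{\bf Result 5.} {\it
(a) For fermions on any horizon, and for scalar particles on a stable or vacuum horizon, no mode is heated at any frequency if and only if $K_\perp\ge0$ everywhere. In vacuum this condition is $K\ge0$.

(b) On any horizon, the number of heated modes at frequency $\kappa\nu$ is
\begin{equation}
{\cal N}(\nu)=\frac{d\,\nu^2}{4\pi}\int_\Sigma\max(-K_\perp,0)\,dA+o(\nu^2)\qquad(\nu\to\infty),
\end{equation}
with $d=1$ for scalar particles and $d=2$ for fermions.

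(c) On a vacuum horizon of spherical topology, the hottest scalar mode satisfies
\begin{equation}
\Pi_{\min}\le\frac{\nu^2}{2}\Big[\frac{4\pi}{\cal A}+\frac{4\pi/{\cal A}+m^2}{\nu^2+1}\Big],
\end{equation}
with equality if and only if $\Sigma$ is round.}
\medskip

Heating does occur in vacuum. Take the distorted black hole of Geroch and Hartle [21] with quadrupole moment $a_2$. By Eq.\ (48) of [22], its $K$ is a positive function times
\[
1-12a_2+(15a_2-18a_2^2)\,z+18a_2^2\,z^2,\qquad z=\sin^2\theta\in[0,1].
\]
This polynomial equals $1-12a_2$ at $z=0$ and $1+3a_2$ at $z=1$. Its coefficients are non-negative for $0\le a_2\le1/12$, and it decreases on $[0,1]$ for $-1/3\le a_2<0$. Hence heated modes of both spins exist exactly when $a_2$ lies outside $[-1/3,\,1/12]$.

For a Reissner-Nordstr\"om black hole of charge $Q$ and radius $r_h$, one has $G_{\hat0\hat0}=R_{\hat0\hat0}=Q^2/r_h^4$. The massless scalar $s$-wave then has
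\begin{equation}
\Pi=\frac{\nu^2\,[\,2r_h^2-3Q^2+\nu^2(r_h^2-2Q^2)\,]}{2r_h^4(\nu^2+1)} .
\end{equation}
The change of sign at $Q^2=r_h^2/2$ for large $\nu$ can already be seen in Eq.\ (60) of [13]. For $2/3\le Q^2/r_h^2<1$ we find that this mode is heated at every frequency.

The heating where $K_\perp<0$ is not caused by the ordering in Eq.\ (\ref{GUP}). A reordering adds to the term of order $\beta$ an operator $Y$ with at most $\mu+1$ derivatives. Since $\nabla N/N=O(\rho^{-1})$, a term of $Y$ with $a$ derivatives has a coefficient $O(\rho^{a-\mu-2})$. By Eq.\ (\ref{res0}), $(v,\Lambda_1u)$ changes by $-\Res\langle\phi_0,Y\eta_0\rangle/(\mu\nu^{\mu-1})$, which involves $\phi_0$ and $\eta_0$ only through relative order $\rho^2$.

To that order, Eqs.\ (\ref{u2}) and (\ref{u12}) show that each wave is $\exp[i\nu(\ell-n\rho^2/2)]$ times an amplitude that stays bounded as $\nu\to\infty$. The phases cancel and each derivative gives at most one factor of $\nu$, so the change is $O(\nu^2)$. For every such ordering and every fixed profile, therefore, $(u,\Pi u)/\nu^2\to\frac12(u,K_\perp u)$.

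\section{Conclusions}

The GUP correction to the Hawking temperature of a static black hole has been derived without assuming symmetry, radial emission or the WKB approximation. The tunneling exponent exists to all orders in $\beta$ as a symmetric operator on the horizon. Its first term is given by Eq.\ (\ref{PiS}) for scalar particles and by Eq.\ (\ref{PiD}) for fermions, for any mass, charge and frequency with $\nu>0$. The first-order Hamilton-Jacobi formula of [13] is its WKB limit.

For neutral particles we have found the following.
\begin{itemize}
\item As $\omega\to0$, the temperature of any fixed profile returns to $\kappa/2\pi$ in every order of $\beta$.
\item If a vacuum horizon has $K\ge0$ everywhere, no mode is heated at first order.
\item If $K_\perp<0$ somewhere, the GUP raises the temperature of a number of modes that grows as $\omega^2$. The general cooling asserted in [12] therefore fails, even in vacuum.
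\item Among vacuum horizons of spherical topology with given area, and at given $\omega/\kappa$, the round Schwarzschild horizon uniquely maximizes the cooling of the hottest scalar mode.
\end{itemize}

These statements are made within the tunneling prescription, with the static frame as the preferred frame, as in [10--13]. We have not derived that prescription from a quantum state, and grey-body factors and back-reaction are not included. The expansions are formal: each order is a finite and exact calculation, but we make no claim about convergence. In particular, the expansion in $\beta$ is taken at fixed frequency and fixed profile.

\begin{thebibliography}{99}
\bibitem{r1} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{r2} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{r3} T. Damour and R. Ruffini, Phys. Rev. D {\bf 14}, 332 (1976).
\bibitem{r4} S. Sannan, Gen. Rel. Grav. {\bf 20}, 239 (1988).
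\bibitem{r5} K. Srinivasan and T. Padmanabhan, Phys. Rev. D {\bf 60}, 024007 (1999).
\bibitem{r6} M. K. Parikh and F. Wilczek, Phys. Rev. Lett. {\bf 85}, 5042 (2000).
\bibitem{r7} R. Kerner and R. B. Mann, Class. Quantum Grav. {\bf 25}, 095014 (2008).
\bibitem{r8} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1303.0759.
\bibitem{r9} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D {\bf 52}, 1108 (1995).
\bibitem{r10} D. Chen, H. Wu and H. Yang, arXiv:1305.7104.
\bibitem{r11} D. Chen, H. Wu, H. Yang and S. Yang, arXiv:1410.5071.
\bibitem{r12} Y. Kenedy Meitei, T. Ibungochouba Singh and I. Ablu Meitei, arXiv:2010.09507.
\bibitem{r13} J. Tao, P. Wang and H. Yang, arXiv:1505.03045.
\bibitem{r14} H. S. Singh and K. Chandi, arXiv:2601.20353.
\bibitem{r15} E. Sucu, \.I. Sakall{\i}, Y. Sucu and E. N. Saridakis, arXiv:2611.02035.
\bibitem{r16} C. R. Graham and M. Zworski, Invent. Math. {\bf 152}, 89 (2003).
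\bibitem{r17} A. J. M. Medved, D. Martin and M. Visser, Class. Quantum Grav. {\bf 21}, 3111 (2004).
\bibitem{r18} L. Andersson, M. Mars and W. Simon, Phys. Rev. Lett. {\bf 95}, 111102 (2005).
\bibitem{r19} C. B\"ar, P. Gauduchon and A. Moroianu, Math. Z. {\bf 249}, 545 (2005).
\bibitem{r20} M. Zworski, {\it Semiclassical Analysis} (AMS, 2012), Ch.\ 14; for systems, V. Ivrii, {\it Microlocal Analysis and Precise Spectral Asymptotics} (Springer, 1998).
\bibitem{r21} R. Geroch and J. B. Hartle, J. Math. Phys. {\bf 23}, 680 (1982).
\bibitem{r22} V. P. Frolov and A. A. Shoom, arXiv:0705.1570.
\end{thebibliography}

\end{document}
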